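# The Whitham Equations for the Camassa–Holm Equation with Humps and Wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the initial value problem of the single phase Whitham equations for the Camassa–Holm equation with non-monotone data. The initial function has one decreasing part, whose inverse has a negative third derivative, and its increasing parts are arbitrary. The solution is unique. For a hump it exists for all time. For a well it exists for all time if and only if the minimum of $u_0+\nu$ is at least one quarter of its limit at $-\infty$. In a deeper well, the smallest Riemann invariant breaks in finite time inside the oscillation zone.

## 1. Introduction

Solutions of the Camassa–Holm equation [1]
$$u_t+(3u+2\nu)u_x-\epsilon^2(u_{xxt}+2u_xu_{xx}+uu_{xxx})=0,\qquad u(x,0)=u_0(x),$$
develop rapid oscillations when $\epsilon$ is small. Modulation theory describes the non-oscillatory region by the Burgers equation
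$$u_t+(3u+2\nu)u_x=0, \tag{1.1}$$
and the oscillations by the single phase Whitham equations of Abenda and Grava [2],
$$u_{it}+\lambda_iu_{ix}=0,\quad i=1,2,3,\qquad -\nu<u_3<u_2<u_1. \tag{1.2}$$
Here
$$\lambda_i=u_1+u_2+u_3+2\nu-\frac{I}{\partial_{u_i}I},\qquad I=\frac1\pi\int_{u_3}^{u_2}\sqrt{\frac{\eta+\nu}{(u_1-\eta)(u_2-\eta)(\eta-u_3)}}\,d\eta .$$

Grava, Pierce and Tian [3] solved (1.1)–(1.2) for all time when $u_0$ is decreasing and its inverse $f$ satisfies $f'''<0$. For a localized pulse, their result covers only a short time after breaking. The study of the pulse $-\operatorname{sech}^2x$ in [4] is also confined to short times. The difficulty is that a Riemann invariant eventually passes over the extremum of $u_0$, and the increasing part of the data then enters the problem.

The same difficulty arises for the KdV equation. Tian treated monotone data in [5]. In [6] he continued the solution for a well to a short time after the minimum is passed; see the statement in [7, Section 2.1]. The review [8] gives hodograph formulas for a hump at all times, without proving that they can be inverted.

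We remove the monotonicity assumption from the theorem of [3] and prove uniqueness. We also show that global solvability has a sharp limit: it holds for humps of any height, but for wells only down to a critical depth.

We follow the scheme of [3, 5], passing from the trailing edge to the leading edge with Tsarev's hodograph transform [9]. The continuation of the hodograph potential past an extremum is that of [6, 7]. The additional ingredients are a Cauchy integral that controls the contribution of a hump, a variational description of both edges, and Lax's argument along characteristics [10]. The uniqueness proof uses a generating conservation law of the type introduced in [11], together with the complementarity idea of Lax and Levermore [12].

Section 2 states the problem and the theorem. Sections 3 and 4 collect sign properties of the speeds and of the hodograph transform. Section 5 constructs the solution and studies its life span. Section 6 proves uniqueness.

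## 2. An Initial Value Problem

We make the following assumption.

**(F)** The function $u_0$ is smooth and bounded, with $\inf u_0>-\nu$. There is an interval $(\alpha,\beta)$, possibly unbounded, such that $u_0'<0$ inside it and $u_0'\ge0$ outside it. The inverse $f:(b,a)\to(\alpha,\beta)$ of this decreasing part satisfies $f'''<0$.

We call $(\alpha,\beta)$ the *front*. The data form a *hump* if $u_0(+\infty)=b$; this includes the decreasing data of [3]. They form a *well* if $u_0(-\infty)=a$ and $u_0(+\infty)>b$.

The function $g=-f'$ is positive and strictly convex, and
$$\int^a\frac{g(s)\,ds}{\sqrt{a-s}}=\int_b\frac{g(s)\,ds}{\sqrt{s-b}}=\infty. \tag{2.1}$$
Indeed, the first integral is $\int_\alpha(a-u_0)^{-1/2}d\xi$, and either $\alpha=-\infty$ or $a-u_0=O((\xi-\alpha)^2)$. The second is similar. Thus $g\to\infty$ at both ends, and $g$ has a unique minimum point $\hat u=u_0(\hat\xi)$. The Burgers solution breaks at $t_b=g(\hat u)/3$.

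A *single phase solution* on $[0,T)$, $T>t_b$, consists of the following.

- Two curves $x^\pm\in C^1[t_b,T)$ that meet at $t_b$ and afterwards bound a zone $\Omega=\{x^-(t)<x<x^+(t)\}$.
- A solution $u_1>u_2>u_3$ of (1.2), of class $C^1$ in $\Omega$ and continuous up to the edges.
- A solution $u$ of (1.1) with data $u_0$, continuous on the complement of $\Omega$ and $C^1$ off $\overline\Omega$.

We require $u_1=u$, $u_2=u_3$ on the trailing edge $x^-$, and $u_1=u_2$, $u_3=u$ on the leading edge $x^+$. On each strip $t\le T'<T$, all values must lie in a compact subset of $(-\nu,\infty)$.

**Theorem 2.1.** *Assume (F). There is $T_*\in(t_b,\infty]$ such that a single phase solution on $[0,T)$ exists if and only if $T\le T_*$. The solution is unique and smooth in $\Omega$, and $\Omega$ has a cusp at its tip. Moreover:*

*(a) $T_*=\infty$ if $u_0(+\infty)=b$.*

*(b) $T_*=\infty$ if $b+\nu\ge(a+\nu)/4$.*

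*(c) $T_*<\infty$ if $u_0(+\infty)>b$ and $b+\nu<(u_0(-\infty)+\nu)/4$.*

*If $T_*<\infty$, there are points $(x_n,t_n)\to(x_*,T_*)$ in $\Omega$ along which $u_1,u_2,u_3$ have distinct limits and $u_{3x}\to+\infty$.*

**Corollary 2.2.** *Under (F), the solution is global for every hump. For a well, it is global if and only if $b+\nu\ge(a+\nu)/4$.*

For example, take $u_0=\pm h\operatorname{sech}^2x$ with $h,\nu>0$. Then $g(s)=1/(2|s|\sqrt{1-|s|/h})$ is strictly log-convex, so $f'''<0$. The positive pulse always has a global solution. The negative pulse, with $h<\nu$, has one exactly when $h\le3\nu/4$. In particular, the example $h=1$, $\nu=1.2$ of [4] has a finite single phase life span.

Replacing $u,u_i,x$ by $u+\nu,u_i+\nu,x+\nu t$, we assume from now on that $\nu=0$, so that $b>0$. We write
$$\gamma=u_1+u_2+u_3,\qquad J(\xi)=1+3tu_0'(\xi).$$

## 3. The Single Phase Whitham Equations

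In Sections 3–5 we have $b\le u_3\le u_2\le u_1\le a$. Numerical subscripts on $I$, $q$ and $P$ denote derivatives in the $u_i$, and $c,C$ denote positive constants. Put
$$\langle F\rangle=\frac1\pi\int_0^1\frac{F(\eta)\,d\theta}{\sqrt{\theta(1-\theta)}},\qquad \eta=u_3+\theta(u_2-u_3).$$
Let $\langle F\rangle_*$ be the same average with $\eta=u_2+\theta(u_1-u_2)$. Inside $\langle\cdot\rangle$, the derivatives $\partial_2$ and $\partial_3$ act as $\theta\partial_\eta$ and $(1-\theta)\partial_\eta$.

With $r=u_1-\eta$ and $z=\sqrt{\eta/r}$, we have $I=\langle z\rangle$, $\partial_1z=-z/(2r)$, and
$$z'=\frac{u_1}{2\eta^{1/2}r^{3/2}},\qquad z''=\frac{u_1(4\eta-u_1)}{4\eta^{3/2}r^{5/2}},\qquad z'''=\frac{3u_1[4\eta^2+(\eta-r)^2]}{8\eta^{5/2}r^{7/2}}.$$
Consequently
$$I_1<0,\qquad I_2,\ I_3,\ I_{11},\ I_{113},\ I_{223},\ I_{233}>0,\qquad I_{33}\ge0\ \text{ if } u_3\ge u_1/4. \tag{3.1}$$

Since $r\le u_1-u_2+(1-\theta)(a-b)$, we have, uniformly as $u_1-u_2\to0$,
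$$\langle\theta r^{-1/2}\rangle\to\infty,\qquad\langle\theta(1-\theta)^2r^{-5/2}\rangle\to\infty. \tag{3.2}$$
Both $z''$ and $z'''$ are at least $cr^{-5/2}-C$, so $I_{33}$ and $I_{233}$ also tend to $+\infty$. Fix $\delta_0>0$ such that $I_{33}>0$ whenever $u_1-u_2<\delta_0$.

We also recall from [3, Section 3] that $\lambda_2\to\gamma$ and $\lambda_3\to3u_3$ as $u_1-u_2\to0$. In other words,
$$I/I_2\to0,\qquad I/I_3\to2(u_1-u_3). \tag{3.3}$$

The following lemma will control the contribution of a hump.

**Lemma 3.1.** *For $u_1\le s\le a$, let $\kappa_s=\sqrt{(s-u_1)/u_1}$ and*
$$\zeta_s(\eta)=\sqrt{(s-\eta)/r}-\kappa_sz(\eta).$$
*On $[b,u_1)$ we have $\zeta_s'\le0$ and $-\zeta_s'''\ge c\kappa_s$, and $\zeta_s/r$ is convex. If $s-u_1\ge\delta>0$, then $-\zeta_s'\ge c_\delta r^{-1/2}$ and $-\zeta_s'''\ge c_\delta r^{-5/2}$.*

*Proof.* If $s=u_1$, then $\zeta_s=1$. Let $s>u_1$. The function $\zeta_s$ is bounded and holomorphic off $(-\infty,0]\cup[u_1,\infty)$, and it vanishes at $u_1$. By Cauchy's formula,
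$$-\zeta_s^{(n)}(\eta)=\frac{n!}{\pi}\int\frac{\rho(\sigma)\,d\sigma}{(\sigma-\eta)^{n+1}},\qquad n\ge1,$$
where $\rho(\sigma)=-\operatorname{Im}\zeta_s(\sigma+i0)$. Explicitly,
$$\rho=\kappa_s\sqrt{\frac{\sigma}{\sigma-u_1}}\quad(\sigma<0\text{ or }\sigma>s),\qquad \rho=\frac{s\sqrt{\sigma-u_1}}{u_1(\kappa_s\sqrt\sigma+\sqrt{s-\sigma})}\quad(u_1<\sigma<s).$$
Thus $\rho\ge0$. The part $\sigma<0$ gives the bound $c\kappa_s$. The part $u_1<\sigma<u_1+\delta$ gives the last two bounds. Finally, $\zeta_s/r=-\int_0^1\zeta_s'(\eta+\sigma r)\,d\sigma$ is convex because $\zeta_s'''\le0$. ∎

## 4. The Hodograph Transform

### 4.1 The potential

We label the Riemann invariants by points of the initial line, $u_i=u_0(\xi_i)$. Let $\mathcal D$ be the set of $\xi_1<\xi_2<\xi_3$ with $\xi_2$ on the front and $u_1>u_2>u_3$. Its *trailing* and *leading boundaries* are obtained by allowing $\xi_3=\xi_2$ and $\xi_1=\xi_2$, respectively.

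Let $\theta_1,\theta_2,\theta_3$ be the squared coordinates of a point on the unit sphere, and let $\mathbb E$ denote the spherical mean. The potential used in [3, 5] is
$$q^f=\mathbb E f\Big(\sum\theta_iu_i\Big)=\Big\langle\int_0^1f(\eta+\sigma^2r)\,d\sigma\Big\rangle=\Big\langle\int_0^1f(\eta-\sigma^2(\eta-u_3))\,d\sigma\Big\rangle_* . \tag{4.1}$$
It solves the Euler–Poisson–Darboux equations
$$2(u_i-u_j)q_{ij}=q_i-q_j. \tag{4.2}$$
So do $\gamma$, $I$ and, for fixed $s$, the kernels
$$K_L(s)=\Big\langle\sqrt{\tfrac{s-\eta}{u_1-\eta}}\Big\rangle-1\quad(s>u_2),\qquad K_R(s)=1-\Big\langle\sqrt{\tfrac{\eta-s}{\eta-u_3}}\Big\rangle_*\quad(s<u_2).$$
This is because $I$ and the two averages are contour integrals of $\prod(\eta-u_i)^{-1/2}$ against fixed functions. Note that $K_L(u_1)=K_R(u_3)=0$.

Define $q=q^f+q^L+q^R$, where
$$q^L=\int_{\xi_1}^{f(u_1)}K_L(u_0(\xi))\,d\xi,\qquad q^R=\int_{f(u_3)}^{\xi_3}K_R(u_0(\xi))\,d\xi .$$
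The term $q^L$ vanishes unless $\xi_1<\alpha$, and $q^R$ vanishes unless $\xi_3>\beta$.

A derivative containing each of the indices 1 and 3 at most once is defined by differentiating $q^f$ and the kernels, keeping the limits of integration and $u_0(\xi)$ fixed. At $u_1=a$ or $u_3=b$, the derivatives of $q^f$ are understood as limits. We differentiate twice in $u_1$ or $u_3$ only where the corresponding $u_0'(\xi_i)$ is nonzero, so that $u_i$ is a local coordinate.

**Lemma 4.1.** *These functions are smooth in $(\xi_1,\xi_2,\xi_3)$ on $\mathcal D$ and across its two boundaries, and they satisfy (4.2). Moreover,*
$$\partial_{\xi_i}q=u_0'(\xi_i)q_i,\qquad \partial_{\xi_j}q_i=u_0'(\xi_j)q_{ij}\quad(j\ne i).$$
*If $u_0'(\xi_3)=0$, then $\partial_{\xi_3}q_3<0$.*

*Proof.* Choose $u_3<s_3<u_2<s_1<u_1$ and a smooth $\tilde f$ on $\mathbb R$ equal to $f$ on $[s_3,s_1]$. Put $m(\xi)=\xi-\tilde f(u_0(\xi))$. Integration by parts in (4.1) gives, locally,
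$$q=q^{\tilde f}+\int_{\xi_1}^{f(s_1)}K_L(u_0)\,dm+\int_{f(s_3)}^{\xi_3}K_R(u_0)\,dm .$$
Here we used that an integral against $d\tilde f(u_0)$ between two points of equal height vanishes. The same formula holds for the derivatives defined above. Near a boundary of $\mathcal D$, take $\tilde f=f$ near the two merging values and omit the corresponding integral.

Every term is now smooth. The differentiation rules follow from $K_L(u_1)=K_R(u_3)=0$. If $u_0'(\xi_3)=0$, only the boundary term survives in $\partial_{\xi_3}q_3$, and it equals $-\frac12\langle(\eta-u_3)^{-1}\rangle_*$. ∎

Set
$$N(\eta)=\int_{\xi_1}^\beta(u_0-\eta)_+^{1/2}d\xi,\qquad N^*(\eta)=\int_\alpha^{\xi_3}(\eta-u_0)_+^{1/2}d\xi .$$
The same integration by parts yields
$$q^f+q^L=\xi_1+\langle Nr^{-1/2}\rangle,\qquad q^f_1+q^L_1=-\tfrac12\langle Nr^{-3/2}\rangle, \tag{4.3}$$
$$q^f+q^R=\xi_3-\langle N^*(\eta-u_3)^{-1/2}\rangle_*,\qquad q^f_3+q^R_3=-\tfrac12\langle N^*(\eta-u_3)^{-3/2}\rangle_* . \tag{4.4}$$

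### 4.2 The hodograph equations

Introduce an auxiliary unknown $y$ and put $P=q+\gamma t-yI$. The hodograph transform $x=\lambda_it+q+(\lambda_i-\gamma)q_i$ of [2, 3] is equivalent to
$$P_1=P_2=P_3=0,\qquad x=P. \tag{4.5}$$
By (4.2) and its derivatives, a solution of (4.5) in $\mathcal D$ satisfies
$$P_{ij}=0\quad(i\ne j),\qquad P_{123}=0,\qquad P_{ii}=2(u_i-u_j)P_{iij}. \tag{4.6}$$

Define
$$D_i=\partial_{\xi_i}P_i,\qquad E_i=D_i\prod_{j\ne i}|u_i-u_j|^{1/2},\qquad y_0=\int_{\xi_1}^{f(u_1)}\kappa_{u_0(\xi)}\,d\xi .$$
Thus $y_0=0$ when $\xi_1\ge\alpha$. In general,
$$q^L-yI=\int_{\xi_1}^{f(u_1)}\big(\langle\zeta_{u_0(\xi)}\rangle-1\big)\,d\xi-(y-y_0)I. \tag{4.7}$$

**Lemma 4.2.** *At a solution of (4.5) in $\mathcal D$ with $y\ge y_0$, the following hold.*

1. *$y>y_0$ and $D_2>0$.*
2. *$D_1>0$ if $\xi_1>\alpha$.*
3. *$D_3<0$ if $u_0'(\xi_3)\le0$.*
4. *$E_3\le-\frac12$ if $\xi_3\ge\beta$, $\xi_1>\alpha$ and $u_1-u_2<\delta_0$.*

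*Proof.* The third derivatives of $q^f$ are negative because $f'''<0$. By Fatou's lemma, this persists at $u_1=a$ and $u_3=b$.

Next, $q^R_3$ is a negative superposition of the averages $\langle(\eta-s)^{1/2}(\eta-u_3)^{-3/2}\rangle_*$ with $s\le u_3$. The function being averaged is log-convex in $\eta$. Hence
$$q^R_{113},\ q^R_{123},\ q^R_{223}\le0. \tag{4.8}$$

If $y=y_0$, then $q^L_1-yI_1=-\frac12\int\langle\zeta_{u_0(\xi)}/r\rangle\,d\xi$. Since $\zeta_s/r$ is convex, we get $P_{123}<0$, contrary to (4.6). So $y>y_0$.

By (3.1), (4.7), (4.8) and Lemma 3.1, we have $P_{223}<0$. In the same way, $P_{113}<0$ if $\xi_1>\alpha$, and $P_{233}<0$ if $\xi_3<\beta$. On the front, $D_i=u_0'(\xi_i)P_{ii}$. Parts 1–3 now follow from (4.6) and the last assertion of Lemma 4.1.

In part 4 we have $q^L=0$, and (4.4) gives
$$D_3=-\tfrac12\langle(\eta-u_3)^{-1}\rangle_*-u_0'(\xi_3)\Big[\tfrac34\langle N^*(\eta-u_3)^{-5/2}\rangle_*+yI_{33}\Big].$$
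The bracket is positive and $u_0'(\xi_3)\ge0$. The first average equals $[(u_1-u_3)(u_2-u_3)]^{-1/2}$. ∎

**Lemma 4.3.** *On a smooth family of solutions of (4.5),*
$$dx=\gamma\,dt-I\,dy,\qquad D_i\,d\xi_i=I_i\,dy-dt=-\frac{I_i}{I}(dx-\lambda_i\,dt). \tag{4.9}$$
*Along a curve on which $\xi_i$ is constant,*
$$\frac{dy}{dt}=\frac1{I_i},\qquad\frac{dE_i}{dt}=-u_0'(\xi_i)\frac{I_{ii}}{I_i}\prod_{j\ne i}|u_i-u_j|^{1/2}. \tag{4.10}$$

*Proof.* Differentiate (4.5) and use $P_{ij}=0$ to obtain (4.9). Differentiating (4.2) in $\xi_i$ gives $\partial_{\xi_i}P_{ij}=D_i/(2(u_i-u_j))$ at a solution. For constant $\xi_i$, it follows that
$$dD_i=D_i\sum_{j\ne i}\frac{du_j}{2(u_i-u_j)}-u_0'(\xi_i)I_{ii}\,dy .$$
The product in the definition of $E_i$ is an integrating factor for this equation. ∎

## 5. Initial Data with a Single Front

We first locate the two edges. We then join them at each fixed time by an arc of solutions of (4.5), and determine when such an arc can degenerate.

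### 5.1 The trailing edge

For $\xi_1<\hat\xi$ with $u_1>b$, and for $b<\eta<u_1$, put
$$\tau(\eta)=\frac{1}{2\sqrt r\,(u_1+2\eta)}\int_{\xi_1}^{f(\eta)}\frac{u_0\,d\xi}{\sqrt{u_0-\eta}} .$$

**Lemma 5.1.** *The function $\tau$ has a unique minimum point $v$. Both $v$ and $t=\tau(v)$ depend smoothly on $\xi_1$, with $dt/d\xi_1<0$, and $t$ ranges over $(t_b,\infty)$. We have $J>0$ on $(-\infty,\xi_1]$. At $\xi_2=\xi_3=f(v)$ there is $y>y_0$ such that*
$$P_1=P_2=P_3=P_{23}=0,\qquad E_1=\tfrac12J(\xi_1),\qquad P=x^-:=\xi_1+3tu_1 .$$
*As $t\downarrow t_b$, we have $u_1,v\to\hat u$ and $dx^-/dt\to3\hat u$.*

*Proof.* If $\xi_1\ge\alpha$, then $\tau(\eta)$ is the mean of $g/3$ over $(\eta,u_1)$ with weight $s/\sqrt{s-\eta}$. If $\xi_1<\alpha$, it exceeds that mean.

By (2.1), $\tau\to\infty$ as $\eta\to b$. As $\eta\to u_1$, it tends to infinity if $\xi_1\le\alpha$, and to $g(u_1)/3$ from below otherwise. Hence the minimum is attained, and locally in $\xi_1$ the minimum points stay away from both ends. If $\xi_1>\alpha$, then $3t<g(u_1)$. Since $g$ increases on $(\hat u,a)$, the assertion about $J$ follows.

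By (4.3), for $\xi_3<\beta$ we have $P=\langle Z\rangle$ and $P_1=-\frac12\langle z(G-y)/r\rangle$, where
$$Z=\xi_1+3tu_1+z(G-y),\qquad G=\frac{N-2tr^{3/2}}{\sqrt\eta}.$$
A direct calculation gives
$$G'=-\eta^{-3/2}\sqrt r\,(u_1+2\eta)(\tau-t).$$

Take a minimum point $v$ and set $y=G(v)$. The function $G$ is nonincreasing, and strictly decreasing near $u_1$, so $y>G(u_1-)=y_0$. Also $G-y$ vanishes to third order at $v$. This gives the stated equations and the value of $P$. Differentiating $P_1$ in $\xi_1$ gives $D_1=J(\xi_1)/(2(u_1-v))$.

By (4.1), (4.7) and Lemma 3.1, $Z'''<0$. Therefore $\tau''(v)>0$, and $Z'<0$ except at $v$. Suppose that $v$ and $\tilde v$ are minimum points, ordered so that $y\ge\tilde y$. Then $\tilde Z'(v)=(y-\tilde y)z'(v)\ge0$, which forces $v=\tilde v$.

Smoothness follows from the implicit function theorem, and
$$\frac{dt}{d\xi_1}=-\frac{u_1J(\xi_1)}{2(u_1-v)(u_1+2v)}<0,\qquad \frac{dx^-}{dt}=u_1-2v+\frac{4v^2}{u_1}. \tag{5.1}$$
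At the left end of the range of $\xi_1$, either $u_1\to b$ or $\xi_1\to-\infty$. In both cases $\tau\to\infty$ uniformly in $\eta$. As $\xi_1\uparrow\hat\xi$, the description of $\tau$ as a mean gives $t\to t_b$ and $v\to\hat u$. ∎

### 5.2 The leading edge

For $\xi_3>\alpha$ and $u_3<\eta<a$, put
$$\tau^*(\eta)=\frac{N^*(\eta)}{2(\eta-u_3)^{3/2}}.$$
By (4.4), this is the value of $-q_3$ on the leading boundary $u_1=u_2=\eta$.

**Lemma 5.2.** *The function $\tau^*$ has a critical point exactly when $\xi_3>\hat\xi$. It is then a unique minimum point, which we call $u_1$. Both $u_1$ and $t=\tau^*(u_1)$ depend smoothly on $\xi_3$, with $dt/d\xi_3>0$. We have $J>0$ on $[\xi_3,\infty)$ and*
$$q+\gamma t=x^+:=\xi_3+3tu_3 .$$
*As $\xi_3\downarrow\hat\xi$, we have $t\to t_b$, $u_1\to\hat u$ and $dx^+/dt\to3\hat u$.*

*Proof.* By (4.8), $\tau^{*\prime\prime}=-(q_{113}+2q_{123}+q_{223})>0$. If $\xi_3\le\beta$, then $\tau^*$ is the mean of $g/3$ over $(u_3,\eta)$ with weight $\sqrt{\eta-s}$. If $\xi_3>\beta$, it exceeds that mean.

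For $\xi_3\le\hat\xi$ it is therefore increasing. For $\xi_3>\hat\xi$ it decreases near $u_3$. It increases near $a$, because $N^{*\prime}\to\infty$ there by (2.1). This gives the unique minimum, and $3t<g(u_3)$ if $\xi_3<\beta$.

The formula for $x^+$ follows from (4.4). Differentiation gives
$$\frac{dt}{d\xi_3}=\frac{J(\xi_3)}{2(u_1-u_3)},\qquad\frac{dx^+}{dt}=2u_1+u_3 .$$
The limits follow as in Lemma 5.1. ∎

### 5.3 Near the trailing edge

Fix $t>t_b$. At the point given by Lemma 5.1, consider the equations
$$P_1=0,\qquad P_2+P_3=0,\qquad P_{23}=0.$$
By (4.2), they are equivalent to $P_1=P_2=P_3=0$ when $u_2\ne u_3$. At this point,
$$P_{12}=P_{13}=P_{123}=P_{33}=0,\qquad P_{223}=P_{233}=Z'''(v)/16<0.$$
The Jacobian with respect to $(\xi_1,u_3,y)$ is thus $D_1(I_2+I_3)P_{233}\ne0$. We can solve smoothly in terms of $(u_2,t)$, with $\partial u_3/\partial u_2=-1$ at the edge. For $u_2$ slightly larger than $v$, the solution lies in $\mathcal D$ and satisfies $y>y_0$ and $D_1>0>D_3$.

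Inside $\mathcal D$, the Jacobian of $(P_1,P_2,P_3)$ with respect to $(\xi_1,\xi_3,y)$ is $\pm D_1D_3I_2$. Let $\mathcal C_t$ be the maximal continuation, with $u_2$ increasing, on which $D_1>0>D_3$. By Lemma 4.2, $y>y_0$ and $D_2>0$ along it. By (3.1) and (4.9),
$$\xi_1,\ u_2,\ \xi_3\text{ and }x\text{ increase along }\mathcal C_t,\text{ and }y\text{ decreases.} \tag{5.2}$$
Each compact piece of $\mathcal C_t$ persists for nearby times and depends smoothly on $t$.

### 5.4 From the trailing edge to the leading edge

**Lemma 5.3.** *The arc $\mathcal C_t$ ends either at the leading edge point of Lemma 5.2, with $x\to x^+(t)$, or at a solution in $\mathcal D$ with $D_1D_3=0$.*

*Proof.* By (5.2), all variables have limits, and those of $\xi_1$, $\xi_2$ and $y$ are finite. From $P_3=0$, (4.4) and (4.7),
$$t\ge\tfrac12N^*(u_2)\,\langle(\eta-u_3)^{-3/2}\rangle_* .$$

While $\xi_3\le\beta$, the difference $u_2-u_3$ increases. Once $\xi_3>\beta$, we have $N^*(u_2)\ge c$, and the average above would diverge if $u_2-u_3\to0$. So $u_2-u_3\ge c$ near the end of the arc. The same inequality then bounds $\xi_3$, because
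$$N^*(u_2)\ge(\xi_3-f(v))\sqrt{u_2-\max(v,u_3)} .$$

It follows that $q^R_2$ is bounded. Now $P_2=0$ gives
$$\mathbb E\Big[\theta_2\,g\Big(\sum\theta_iu_i\Big)\Big]+\int_{\xi_1}^{f(u_1)}\langle-\theta\zeta'_{u_0(\xi)}\rangle\,d\xi\le C,$$
and both terms are nonnegative. If $u_1,u_2\to a$, the first term diverges by (2.1) and Fatou's lemma, since $\theta_3$ has density $1/(2\sqrt{\theta_3})$. If $u_1$ and $u_2$ have a common limit below $a$ while $\xi_1<\alpha$, the second term diverges by Lemma 3.1 and (3.2).

So the end point lies either in $\mathcal D$ or on its leading boundary. In the first case, maximality gives $D_1D_3=0$.

In the second case, $q_1=q_2$ in the limit, while
$$t+q_1=yI_1<0<yI_2=t+q_2 .$$
Hence $yI_2\to0$, and (3.3) gives $yI\to0$ and $yI_3\to0$. In the limit, $t+q_1=t+q_3=0$, and so $q_{13}=0$. These equations say that $\tau^*(u_1)=t$ and $\tau^{*\prime}(u_1)=0$. Finally, $x=P\to x^+(t)$. ∎

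Call $\mathcal C_t$ *complete* if it ends at the leading edge. Call one of its points *safe* if $\xi_1>\alpha$ and $u_1-u_2<\delta_0$. By (5.2), all points after a safe point are safe. By Lemma 4.2, the arc cannot degenerate there. Thus an arc is complete if and only if it contains a safe point.

This condition is open in $t$, and by Lemma 5.1 it holds for $t$ near $t_b$. Let $T_*>t_b$ be the first time at which $\mathcal C_t$ is not complete, with $T_*=\infty$ if there is none.

For $t_b<t<T_*$, the variable $x$ increases along $\mathcal C_t$ from $x^-(t)$ to $x^+(t)$, with nonzero derivative. We obtain smooth functions $\xi_i(x,t)$ in $\Omega$, and (4.9) shows that $u_i=u_0(\xi_i)$ solve (1.2).

Each $\xi_i$ is monotone in $x$, and its edge values are continuous in $t$. It is therefore continuous on $\overline\Omega$, including the tip. By Lemmas 5.1 and 5.2, the characteristics $x=\xi+3tu_0(\xi)$ define the Burgers solution on both sides of $\Omega$, and the matching conditions hold. Both edges have slope $3\hat u$ at the tip, which is therefore a cusp. We have constructed a single phase solution on $[0,T_*)$.

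### 5.5 Global existence

**Lemma 5.4.** *If $T_*<\infty$, then $D_3=0$ and $u_0'(\xi_3)>0$ at the end point of $\mathcal C_{T_*}$. Moreover, $b<a/4$.*

*Proof.* For $t<T_*$, consider a level curve $\xi_1=\text{const}\le\alpha$ in $\Omega$. On the leading edge, $\xi_1>\alpha$. On the trailing edge, $\xi_1$ decreases from $\hat\xi$ as $t$ grows. The level curve therefore starts on the trailing edge, where $E_1=J/2\ge\frac12$. By (3.1) and (4.10), $E_1$ is nondecreasing along it.

Every point of $\mathcal C_{T_*}$ is a limit of points of earlier arcs. So $E_1\ge\frac12$ on the part of this arc where $\xi_1<\alpha$. Together with Lemma 4.2, this gives $D_1>0$ at the end point. Hence $D_3=0$ there, and $u_0'(\xi_3)>0$ by Lemma 4.2.

Suppose that $b\ge a/4$. Then $I_{33}\ge0$ everywhere, by (3.1). A level curve $\xi_3=\text{const}>\beta$ starts on the leading edge, by the same reasoning as above. Its points near that edge are safe, so $E_3\le-\frac12$ there. By (4.10), $E_3$ is nonincreasing along the curve. This bound passes to the end point of $\mathcal C_{T_*}$, which is a contradiction. ∎

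Parts (a) and (b) of Theorem 2.1 follow, since in case (a) we have $u_0'\le0$ on $(\alpha,\infty)$. The description of the singularity follows from (4.9): as we approach the end point of $\mathcal C_{T_*}$,
$$u_{3x}=-\frac{u_0'(\xi_3)I_3}{I\,D_3}\to+\infty .$$

### 5.6 Breakdown in a deep well

We now prove part (c). Put $u_-=u_0(-\infty)>4b$, and suppose that $T_*=\infty$.

On the trailing edge, $\xi_1\to-\infty$ as $t\to\infty$. Uniformly for $b<\eta\le u_-/4$,
$$\tau(\eta)\ge(1-o(1))\frac{u_-|\xi_1|}{2(u_--\eta)(u_-+2\eta)},$$
with asymptotic equality at $\eta=u_-/4$. The denominator is strictly increasing on $[0,u_-/4]$. Hence $\liminf_{t\to\infty}v\ge u_-/4$.

Fix $\xi_3>\beta$ with $u_0'(\xi_3)>0$ and $u_3<u_-/4$. By Lemma 5.2, the corresponding level curve lies in $\Omega$ for all large $t$. Since $u_2>v$, we have $u_2-u_3\ge c$ on it for large $t$. Thus the derivative $q^R_{233}$ is bounded.

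The inequality $D_3<0$ and (4.6) give $P_{233}>0$. Since $q^f_{233}<0$, it follows from (4.7) that
$$(y-y_0)I_{233}+\int_{\xi_1}^{f(u_1)}\big\langle-\theta(1-\theta)^2\zeta'''_{u_0(\xi)}\big\rangle\,d\xi\le C. \tag{5.3}$$
We have $I_{233}\ge c$, and by Lemma 3.1 the integral is at least $cy_0$. So $y$ is bounded.

On the other hand, $dy/dt=1/I_3>0$. Therefore $y\ge c$ for large $t$, and $I_3$ is unbounded. Along some sequence of times we must then have $u_1-u_2\to0$. On this sequence $I_{233}\to\infty$, so (5.3) gives $y-y_0\to0$. Thus $y_0\ge c$.

If $u_-=a$, then $y_0=0$, and we have a contradiction. If $u_-<a$, then $y_0\to0$ as $u_1\to a$. So along the sequence, $\xi_1<\alpha$ and $u_1\le a-c$. Lemma 3.1 then gives $-\zeta'''_{u_0(\xi)}\ge cr^{-5/2}$ for $\xi$ in a fixed interval around $\alpha$. By (3.2), the integral in (5.3) diverges, again a contradiction. Hence $T_*<\infty$.

## 6. Uniqueness

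Consider an arbitrary single phase solution, and let $\operatorname{Im}k>0$. In $\Omega$, define
$$S=\sqrt{\frac{(k-u_1)(k-u_2)(k-u_3)}{k}}\sim k,\qquad p=\frac SI\Big\langle\frac{z}{k-\eta}\Big\rangle,\qquad\omega=\gamma p+2S .$$
Outside $\Omega$, define $p=\sqrt{(k-u)/k}$ and $\omega=(u+2k)p$.

The *bands* are $(0,u_3)$ and $(u_2,u_1)$ in the first case, and $(0,u)$ in the second. The remaining open intervals of the positive axis are the *gaps*. In this section, primes denote $k$-derivatives.

**Lemma 6.1.** *We have $p_t+\omega_x=0$ in the sense of distributions. The functions $p$ and $\omega$ extend continuously in $k$ to real $k\ne0$ and are locally bounded in $(k,x,t)$. Their imaginary parts are absolutely continuous in $k>0$, with locally uniformly bounded variation. Moreover,*
$$\operatorname{Re}p=\operatorname{Re}\omega=0,\quad\operatorname{Im}p'<0\quad\text{on bands};$$
$$\operatorname{Im}p'=\operatorname{Im}\omega'=0,\quad\operatorname{Re}p>0\quad\text{on gaps}.$$

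*Proof.* Write the average as a contour integral and differentiate. This gives
$$\partial_i(Ip)=\frac{I_iS}{k-u_i}, \tag{6.1}$$
and hence $\partial_i\omega=\lambda_i\partial_ip$. Outside $\Omega$, we have $\partial_u\omega=3u\,\partial_up$. At either edge, the probability weight $z/I$ concentrates at $u_2$. So $p$ and $\omega$ are continuous across the edges, and the conservation law follows.

The assertions about real $k$ are explicit outside $\Omega$. Inside $\Omega$, both $I$ and $Ip$ are homogeneous of degree zero, the latter in $(k,u_1,u_2,u_3)$. Euler's identity and (6.1) give
$$p'=-\frac{S}{kI}\sum_i\frac{u_iI_i}{k-u_i}=\frac{\varkappa\,(k-k_0)}{k^2S}.$$
The signs in (3.1) show that $u_3<k_0<u_2$. Expansion at infinity gives $\varkappa=\gamma/2-\langle\eta z\rangle/I\in(0,\gamma/2)$. The definition of $p$ shows that it is purely imaginary on bands. The stated signs and the regularity in $k$ now follow.

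For the bounds, note that $\operatorname{Re}p$ is largest on $(u_3,u_2)$ at $k_0$, and that $0<p'\le\varkappa k^{-3/2}(k-u_3)^{-1/2}$ on $(u_3,k_0)$. Also $0<p<1$ for $k>u_1$, and $\operatorname{Im}p$ is nonincreasing for $k>0$. For negative or small positive $k$, the definition gives $|p|\le C(1+|k|^{-1/2})$. This bound therefore holds on the whole real axis, and by the maximum principle in the half-plane. ∎

Define $\phi(k;x,t)$ by $d\phi=p\,dx-\omega\,dt$ and $\phi(k;0,0)=0$. For $k>0$, put
$$A=\operatorname{Re}\phi,\qquad B=-\operatorname{Im}\phi'.$$
By Lemma 6.1 and Fubini's theorem, the following hold for almost every $k$. As functions of $(x,t)$, $A$ is locally Lipschitz and $B$ is in $W^{1,1}_{\rm loc}$. Almost everywhere,
$$A_x\ge0,\qquad B_x\ge0,\qquad A_x+B_x>0,\qquad dA\wedge dB=0. \tag{6.2}$$

Let $\Gamma_k$ be the closure of the curve $x\mapsto(A,B)(x,0)$. Both coordinates are nondecreasing along this curve, and it depends only on $u_0$.

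**Lemma 6.2.** *For almost every $k>0$, we have $(A,B)\in\Gamma_k$ for almost every $(x,t)$.*

*Proof.* Off $\overline\Omega$, both $A$ and $B$ are transported with the velocity
$$u+2k-4k(u-k)_+/u,$$
which is bounded and locally Lipschitz. On a strip $t\le T'$, the claim therefore holds for small $t$ and for large $|x|$.

Let $\chi\ge0$ be smooth with compact support disjoint from $\Gamma_k$. By (6.2), the form $\chi(A,B)\,d(A+B)$ is closed in the sense of distributions. This follows by mollification, since $\nabla A$ is locally bounded and $\nabla B$ is locally integrable.

Hence $\int\chi(A,B)(A_x+B_x)\,dx$ is independent of $t$. It vanishes for small $t$, so it vanishes for almost all $t$. Since $A_x+B_x>0$, we get $\chi(A,B)=0$ almost everywhere. ∎

Now take two solutions with the same data. Let $W=\phi^{(1)}-\phi^{(2)}$, and extend $V=\operatorname{Re}W$ evenly in $\operatorname{Im}k$. Then $V$ is continuous on $\mathbb C\setminus\{0\}$. Its Laplacian there is the measure $2(B^{(1)}-B^{(2)})\,dk$ on the positive axis.

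By Lemma 6.2, for almost every $(x,t)$,
$$V\,(B^{(1)}-B^{(2)})\ge0\qquad\text{for almost every }k>0.$$
It follows that $\max(V,0)$ and $\max(-V,0)$ are subharmonic on $\mathbb C\setminus\{0\}$.

Since $\omega=2k+O(1/k)$, the function $W$ is holomorphic at infinity and vanishes there. Near zero, $W=(-k)^{-1/2}(C_0+O(k))$ with $C_0$ real. After exchanging the two solutions if necessary, we may assume $C_0\ge0$.

Then $\max(-V,0)$ tends to zero at both $0$ and $\infty$, so $V\ge0$. The harmonic function $V$ thus has a minimum at infinity, and $W\equiv0$. By continuity, $p^{(1)}=p^{(2)}$ everywhere. The bands determine $\Omega$, $u$ and the $u_i$, so the two solutions coincide.

Finally, suppose that a solution existed beyond $T_*$. It would agree with ours for $t<T_*$, and its three invariants would be distinct at $(x_*,T_*)$. This point would then lie inside its zone, with $u_{3x}$ unbounded nearby. That contradicts the $C^1$ regularity. Theorem 2.1 is proved. ∎

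Two comments remain. First, the factor $1/4$ comes from the inflection point of $z$, which is also the value of $v/u_1$ at which the edge speed in (5.1) is smallest. For KdV, $z$ is replaced by the convex function $r^{-1/2}$, so this mechanism of breakdown is absent. We expect a second phase to appear after $T_*$, but we have not constructed it.

Second, Theorem 2.1 decides global solvability for all humps and wells satisfying (F). For data that increase on both sides of the front, it leaves open whether $T_*$ is finite in the range $u_0(-\infty)+\nu\le4(b+\nu)<a+\nu$.

## References

1. R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, *Phys. Rev. Lett.* 71 (1993), 1661–1664.
2. S. Abenda and T. Grava, Modulation of the Camassa–Holm equation and reciprocal transformations, *Ann. Inst. Fourier* 55 (2005), 1803–1834.
3. T. Grava, V. U. Pierce and F.-R. Tian, Initial value problem of the Whitham equations for the Camassa–Holm equation, *Physica D* 238 (2009), 55–66.
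4. S. Abenda, T. Grava and C. Klein, Numerical solution of the small dispersion limit of the Camassa–Holm and Whitham equations and multiscale expansions, arXiv:0909.1020.
5. F.-R. Tian, Oscillations of the zero dispersion limit of the Korteweg–de Vries equation, *Comm. Pure Appl. Math.* 46 (1993), 1093–1129.
6. F.-R. Tian, The initial value problem for the Whitham averaged system, *Comm. Math. Phys.* 166 (1994), 79–115.
7. T. Grava and C. Klein, Numerical solution of the small dispersion limit of Korteweg–de Vries and Whitham equations, arXiv:math-ph/0511011.
8. G. A. El and M. A. Hoefer, Dispersive shock waves and modulation theory, *Physica D* 333 (2016), 11–65.
9. S. P. Tsarev, Poisson brackets and one-dimensional Hamiltonian systems of hydrodynamic type, *Soviet Math. Dokl.* 31 (1985), 488–491.
10. P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, *J. Math. Phys.* 5 (1964), 611–613.
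11. H. Flaschka, M. G. Forest and D. W. McLaughlin, Multiphase averaging and the inverse spectral solution of the Korteweg–de Vries equation, *Comm. Pure Appl. Math.* 33 (1980), 739–784.
12. P. D. Lax and C. D. Levermore, The small dispersion limit of the Korteweg–de Vries equation I–III, *Comm. Pure Appl. Math.* 36 (1983), 253–290, 571–593, 809–829.
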